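# SYNCHRONIZATION OF RABI OSCILLATIONS IN AN EXPANDING LATTICE CONDENSATE AND ITS LIFETIME

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-component Bose-Einstein condensate that expands in an optical lattice while a resonant field couples its components. Uleysky and Makarov observed numerically that the Rabi oscillations of different sites synchronize. We give a rigorous theory of this effect in the same tight-binding model. For a one-component packet of width $\sigma\gg1$ and any fixed $g\sigma>0$, where $g$ is the interaction constant, synchronization outlasts every power of $\sigma$, and we compute its defect to leading order. After a change of the initial state smaller than any prescribed power of $1/\sigma$, we determine the population imbalance for all times. Its amplitude drops when $\log t\sim\sigma^2$. For arbitrary interaction strength we construct an infinite-dimensional family of solutions whose sites approach a common limit cycle. For a typical symmetric member of this family, the number of synchronized sites is of order $t/\sqrt{\log t}$, a vanishing fraction of the cloud.

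## 1. Introduction

A resonant field that couples two hyperfine states turns each well of an optical lattice into an internal Josephson junction. An isolated junction is an integrable, pendulum-like system [2, 3]. In an extended condensate, the Rabi oscillation stays harmonic if all interaction constants are equal [4]. Otherwise its frequency depends on the local density, and an inhomogeneous cloud is expected to dephase. A loss of amplitude has been observed in elongated condensates and traced to the demixing of dressed states [5].

Uleysky and Makarov [1] found a different behavior in simulations of a packet expanding along a lattice. At weak interaction all sites oscillate together. At moderate interaction a growing central domain synchronizes spontaneously, and its sites approach the same limit cycle. They left a detailed study for future work.

The available rigorous results do not reach the relevant times. Antonelli and Weishäupl [6] justified averaging over fast Rabi oscillations for the continuous equations, on fixed time intervals. The continuum limits [7–9] for the scalar lattice equation hold on fixed intervals of the rescaled time $t/\sigma^2$, or with bounds growing at least exponentially in it. Long-time limits for a twisted variant of that lattice are studied in [10]. Asymptotics with logarithmic phases are known for the scalar continuous equation [11–16] and for the integrable Ablowitz–Ladik lattice [17, 18]. The lattice of [1] is not integrable, and its linear waves decay only like $t^{-1/3}$ [19], too slowly for the usual treatment of a cubic term. We know of no long-time theorem on its Rabi oscillations.

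Here we prove that synchronization occurs and find how it ends. Theorem 1 treats the uniform-phase initial state of [1], with no smallness condition on $g\sigma$. Theorem 2 produces the limit cycle and the growing synchronized domain at arbitrary interaction strength.

Several tools are borrowed. The dressed variables appear in [5, 6], and the large-data asymptotics of the scalar envelope are due to Deift and Zhou [13]. Expansions from scattering data go back to [11, 14]. Absorbing a crude stability bound by a very accurate approximation is a device used by Grenier [20].

Section 2 introduces the model and coordinates that follow the expansion. Section 3 constructs approximations of arbitrary order for the spatial motion. Section 4 states and proves the two theorems. The Summary discusses their scope.

## 2. General theory

### 2.1. Basic equations

With hopping rate and $\hbar$ equal to one, the equations on the lattice $n\in\mathbb Z$ are

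$$
\begin{aligned}
i\dot a_n&=-(a_{n-1}+a_{n+1})+(g|a_n|^2+g_{12}|b_n|^2)a_n-\tfrac\Omega2b_n,\\
i\dot b_n&=-(b_{n-1}+b_{n+1})+(g|b_n|^2+g_{12}|a_n|^2)b_n-\tfrac\Omega2a_n,
\end{aligned}\tag{1}
$$

where $\Omega>0$ is fixed. The model of [1] has $g_{12}=0$. Solutions in $\ell^2$ are global and conserve the norm. We write $\rho_n=|a_n|^2+|b_n|^2$, $z_n=(|a_n|^2-|b_n|^2)/\rho_n$ and $\phi_n=\arg a_nb_n^*$. The total imbalance is $Z=\sum\rho_nz_n$.

Let $\sigma\ge1$ be a length scale, and put

$$
\varepsilon=\sigma^{-2},\qquad \lambda=\frac{\sigma(g+g_{12})}4,\qquad \mu=\frac{\sigma(g-g_{12})}4,\qquad \kappa=2\lambda+\mu .
$$

Set $\theta=\Omega t$, $u=e^{-i\theta/2}(a+b)$ and $v=e^{i\theta/2}(a-b)$. Then $U=(u,v)$ solves

$$
i\dot U_n=-(U_{n-1}+U_{n+1})+\sigma^{-1}G(\theta,U_n),\qquad G=G_0+G_1. \tag{2}
$$

For $w=(w^+,w^-)$, the two parts of the nonlinearity are

$$
G_0^\pm=\Theta^\pm w^\pm,\qquad \Theta^\pm=\lambda|w^\pm|^2+(\lambda+\mu)|w^\mp|^2,\qquad
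G_1^\pm=\mu e^{\mp2i\theta}(w^\mp)^2(w^\pm)^*.
$$

In these variables $\rho_n=(|u_n|^2+|v_n|^2)/2$, and

$$
\rho_nz_n=\operatorname{Re}(e^{i\theta}u_nv_n^*),\qquad
\rho_n\sqrt{1-z_n^2}\cos\phi_n=\tfrac12(|u_n|^2-|v_n|^2). \tag{3}
$$

We call $\Delta(t)=\|u-v\|_{\ell^2}$ the synchronization defect. Since $|u_nv_n^*-\rho_n|\le\sqrt{\rho_n}\,|u_n-v_n|$,

$$
\sum_n\rho_n\,|z_n-\cos\Omega t|^2\le\Delta(t)^2. \tag{4}
$$

### 2.2. Expanding coordinates

Define

$$
T=1+\frac t{\sigma^2},\qquad y=\frac n{\sigma T},\qquad
\Phi(\eta)=\eta\arcsin\frac\eta2+\sqrt{4-\eta^2}.
$$

Fix $c<2$. To a smooth profile $w(T,y)$ supported in $|y|\le c\sigma$ we assign the lattice field

$$
U[w]_n=(\sigma T)^{-1/2}e^{iS}\,w(T,y),\qquad S=\sigma^2\big(T\Phi(y/\sigma)-2\big).
$$

Its squared norm is a Riemann sum with step $h=1/(\sigma T)$. Hence

$$
\|U[w]\|_{\ell^2}\lesssim\sup_y\langle y\rangle|w|,\qquad
\big|\,\|U[w]\|_{\ell^2}-\|w\|_{L^2}\big|\le h\|w_y\|_{L^2}, \tag{5}
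$$

where $\langle y\rangle=(1+y^2)^{1/2}$.

Below, $\delta>0$ is arbitrary. Constants may depend on $\delta$, on the order of approximation, on $\Omega,\lambda,\mu$ and on the given profiles, but never on $\sigma$ or $t$. We write $H=O_*(X)$ if every Schwartz seminorm of $H$ in $y$ is $O(X(\sigma T)^\delta)$ for every $\delta>0$. A prime on a nonlinear map denotes its real-linear derivative.

**Lemma 1.** *For $\sigma^2T$ large enough, the residual of $V=U[w]$ is*

$$
\sigma^2\big[i\dot V_n+V_{n-1}+V_{n+1}-\sigma^{-1}G(\theta,V_n)\big]
=U\big[iw_T+\mathcal Kw-T^{-1}G(\theta,w)\big]_n . \tag{6}
$$

*For every $M$,*

$$
\mathcal Kw=T^{-2}\sum_{j<M}(\sigma T)^{-j}\mathcal D_jw+O(\sigma^{-M}T^{-M-2}). \tag{7}
$$

*The $\mathcal D_j$ are scalar differential operators in $y$ whose coefficients are smooth functions of $(y/\sigma,1/\sigma)$. The remainder is controlled by $M+2$ derivatives of $w$ within distance one of $y$. As $\sigma\to\infty$,*

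$$
\mathcal K\sim T^{-2}\big(\partial_y^2+\varepsilon\mathcal K_1+\varepsilon^2\mathcal K_2+\cdots\big), \tag{8}
$$

*where the $\mathcal K_j$ are scalar differential operators with coefficients polynomial in $y$ and $1/T$. On profiles $w=O_*(1)$, truncation before the order $\varepsilon^M$ leaves an error $O_*(\varepsilon^MT^{-2})$.*

*Proof.* Put $\eta=y/\sigma$ and $k=\arcsin(\eta/2)$. Then $\Phi'=k$ and $\partial_tS=2\cos k$. After the factor $(\sigma T)^{-1/2}e^{iS}$ is removed, $i\dot V_n$ becomes

$$
-2w\cos k+i\varepsilon\Big(w_T-\frac w{2T}-\frac{yw_y}T\Big),
$$

and $V_{n-1}+V_{n+1}$ becomes

$$
\sum_\pm\exp\Big(i\,\frac{\Phi(\eta\pm h/\sigma)-\Phi(\eta)}{h/\sigma}\Big)\,w(y\pm h).
$$

Expand this sum in $h$ at fixed $\eta$ and $\sigma$. Since $k'\cos k=1/2$, the terms of orders zero and one add up to $2w\cos k+i\varepsilon(w/2+yw_y)/T$. They cancel the corresponding terms of $i\dot V_n$.

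The rest of the sum, multiplied by $\sigma^2$, defines $\mathcal Kw$. Taylor's theorem gives (7), with $\mathcal D_0=\cos k\,\partial_y^2+O(1/\sigma)$. Expanding the coefficients in $1/\sigma$ gives (8). Odd powers are absent because $\Phi$ is even, so that the sum is invariant under $\sigma\to-\sigma$ at fixed $y,T$. ∎

**Lemma 2.** *Suppose that $\sup_n|V_n|\le A(\sigma T)^{-1/2}$ and that the left side of (6) has $\ell^2$ norm at most $\mathcal R(T)$. There is $L=L(A,\lambda,\mu)\ge0$ such that, for any solution $U$ of (2), the distance $X=\|U-V\|_{\ell^2}$ satisfies*

$$
|dX/dT|\le LX/T+\mathcal R\quad\text{as long as}\quad X\le(\sigma T)^{-1/2}. \tag{9}
$$

*If $\mathcal R\le T^{-M}$ on $[T_1,\infty)$, with $T_1\ge\max(\sigma,2)$ and $M\ge L+3$, then some solution has $X\le T^{1-M}$ on this interval.*

*Proof.* The hopping operator is self-adjoint. The difference of the cubic terms contributes at most $C\sigma(\|V\|_\infty^2+X^2)X$ to $|dX/dT|$. This gives (9).

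For the second claim, solve (2) backward from data equal to $V$ at times $T_j\to\infty$. By (9) and continuity,

$$
X(T)\le\int_T^\infty(\tau/T)^L\tau^{-M}d\tau\le\tfrac12T^{1-M}.
$$

These solutions are equicontinuous at each site. A subsequence converges site by site to a solution, and Fatou's lemma preserves the bound. ∎

The exponent $L$ may be large. What matters is that it does not depend on the order of the approximation.

### 2.3. Uncoupled rays

If $\mathcal K$ and $G_1$ are omitted from (6), different rays $y=\mathrm{const}$ decouple:

$$
iTW_T=G_0(W). \tag{10}
$$

The moduli $|W^\pm|$ are conserved. The flow in $s=\log T$ is $(E_sW)^\pm=e^{-is\Theta^\pm}W^\pm$, and

$$
\Theta^--\Theta^+=\mu\big(|W^+|^2-|W^-|^2\big). \tag{11}
$$

By (3), the Rabi phase of a ray therefore drifts like $\log T$, at a rate set by the difference of its dressed populations.

## 3. Spatial dynamics of the expanding mixture

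### 3.1. The envelope

In Sections 3.1 and 3.2 we fix $\lambda,\mu$ with $\kappa>0$, and a Schwartz function $f$ with $\|f\|_{L^2}=1$. The initial state is

$$
a_n(0)=\sigma^{-1/2}f(n/\sigma),\qquad b_n(0)=0, \tag{12}
$$

so that $u=v$ at $t=0$. The leading profile is $w_0=(q,q)$, where

$$
iq_T+T^{-2}q_{yy}=\kappa T^{-1}|q|^2q,\qquad q(1,y)=e^{-iy^2/4}f(y). \tag{13}
$$

Equivalently, $Q=T^{-1/2}e^{ix^2/4T}q(T,x/T)$ solves $iQ_T+Q_{xx}=\kappa|Q|^2Q$ with $Q(1)=f$. This solution is a Schwartz function at all real times.

We use Theorem 1.10 of [13]. For $\kappa=2$ and $Q(0),\,xQ(0),\,Q_x(0)\in L^2$, it gives, uniformly in $x$,

$$
Q=T^{-1/2}\alpha_0(\xi)\,e^{ix^2/4T-i\nu(\xi)\log2T}+O(T^{-1/2-1/5}),\qquad \xi=x/2T.
$$

Here $\nu=-\frac1{2\pi}\log(1-|r|^2)$, $r$ is the reflection coefficient of $Q(0)$, $|\alpha_0|^2=\nu/2$, and

$$
\arg\alpha_0=\frac1\pi\int_{-\infty}^\xi\log(\xi-s)\,d\log(1-|r(s)|^2)+\frac\pi4+\arg\Gamma(i\nu)+\arg r.
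$$

For Schwartz data, $r$ is Schwartz and $\sup|r|<1$ [13, 21]. Both $\nu/|r|^2$ and $\arg\Gamma(i\nu)=\arg\Gamma(1+i\nu)-\pi/2$ are smooth functions of $|r|^2$. Thus $\alpha_0$ equals $r$ times a smooth function whose derivatives grow at most polynomially, and so $\alpha_0$ is Schwartz. Rescaling $Q$ gives, for every $\kappa>0$, a Schwartz function $\alpha$ such that

$$
\|q-q_\infty\|_{L^\infty}=O(T^{-1/5}),\qquad q_\infty=\alpha(y)e^{-i\kappa|\alpha(y)|^2\log T}. \tag{14}
$$

Let $\mathcal A$ be the class of $\sigma$-independent functions $H(T,y)$, $T\ge1$, with $(T\partial_T)^jH=O_*(1)$ for all $j$.

**Lemma 3.** *We have $q\in\mathcal A$ and $q-q_\infty=O_*(T^{-1/5})$.*

*Proof.* Clearly $q_\infty\in\mathcal A$. The difference $p=q-q_\infty$ is bounded in $L^2$. We split $|q|^2q-|q_\infty|^2q_\infty$ into two parts.

- The part linear in $p$ has $H^k$ norm at most $3\|\alpha\|_\infty^2\|p\|_{H^k}+CT^\delta\|p\|_{H^{k-1}}$.
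- The other terms are at most $CT^{-1/10}\|p\|_{H^k}$, by (14) and the inequality $\|p_1p_2\|_{H^k}\lesssim\|p_1\|_\infty\|p_2\|_{H^k}+\|p_2\|_\infty\|p_1\|_{H^k}$.

Interpolation with $L^2$ gives $C\kappa T^\delta\|p\|_{H^{k-1}}\le\|p\|_{H^k}+C'T^{k\delta}$. Therefore

$$
T\frac d{dT}\|p\|_{H^k}\le(L_0+CT^{-1/10})\|p\|_{H^k}+CT^{k\delta},\qquad L_0=3\kappa\|\alpha\|_\infty^2+1.
$$

Taking $k\delta<1$, we obtain $\|p\|_{H^k}\lesssim T^{L_0}$, with the same exponent for all $k$. Interpolating between $L^2$ and $H^k$ with $k$ large gives $\|q\|_{H^m}\lesssim T^\delta$ for all $m$.

The nonlinear term is a real potential, so

$$
\frac d{dT}\|\langle y\rangle^mq\|_2\lesssim T^{-2}\|\langle y\rangle^{m-1}q_y\|_2\lesssim T^{-2}\big(\|\langle y\rangle^mq\|_2+\|q\|_{H^m}\big). \tag{15}
$$

The weighted norms are thus bounded, and $q=O_*(1)$. Time derivatives are controlled by (13). Interpolation with (14) gives the last claim. ∎

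**Lemma 4.** *If $H\in\mathcal A$ and $\psi(1)$ is Schwartz, then the solution of*

$$
i\psi_T+T^{-2}\psi_{yy}=T^{-1}\big(G_0'(w_0)\psi+H\big)
$$

*belongs to $\mathcal A$.*

*Proof.* Since $q$ is bounded, there is $L_1$ independent of $k$ such that

$$
T\frac d{dT}\|\psi\|_{H^k}\le L_1\|\psi\|_{H^k}+CT^\delta(1+\|\psi\|_{H^{k-1}}).
$$

The last norm is absent for $k=0$. Induction gives $\|\psi\|_{H^k}\lesssim T^{L_1+\delta}$ for all $k$. By interpolation, $\|\psi_{yy}\|_2\lesssim T^{1/2}(1+\|\psi\|_2)$.

Now consider the linearization of (10) at $(q_\infty,q_\infty)$. After the phase $e^{-i\kappa|\alpha|^2\log T}$ is removed, it reads $T\psi_T=B\psi$. Here $(B\psi)^\pm$ is $i\alpha$ times a real linear combination of $\operatorname{Re}(\alpha^*\psi^+)$ and $\operatorname{Re}(\alpha^*\psi^-)$. Hence $B^2=0$, and the propagator up to time $T$ has norm $O(1+\log T)$. Duhamel's formula and (14) give

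$$
\|\psi(T)\|_2\lesssim(1+\log T)\Big(T^\delta+\int_1^T\big(\tau^{-6/5}\|\psi\|_2+\tau^{-2}\|\psi_{yy}\|_2\big)d\tau\Big).
$$

Gronwall's inequality yields $\|\psi\|_2\lesssim T^\delta$ for every $\delta$, and interpolation extends this to every $H^m$. Now $G_0'(w_0)\psi+H=O_*(1)$, so the weighted norms are estimated as in (15), with an additional source $O(T^{\delta-1})$. Time derivatives follow from the equation. ∎

### 3.2. Early stage of the expansion

Let $\chi$ be smooth, with $0\le\chi\le1$, equal to one on $[-\frac12,\frac12]$ and supported in $[-1,1]$.

**Lemma 5.** *There are trigonometric polynomials $w_m$ in $\theta$, with coefficients in $\mathcal A$, such that for every $M$ the profile*

$$
w^E=\chi(y/\sigma)\sum_{m=0}^M\varepsilon^mw_m(T,\theta,y)
$$

*has residual $\mathcal R\lesssim\varepsilon^M(\sigma T)^\delta$, and $U[w^E]$ matches (12) at $t=0$ within $O(\varepsilon^M)$ in $\ell^2$.*

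*Proof.* Replace $\partial_T$ in (6) by $\partial_T+\Omega\varepsilon^{-1}\partial_\theta$ and use (8). At order $\varepsilon^0$ the mean over $\theta$ is (13), and the oscillating part gives $i\Omega\partial_\theta w_1=T^{-1}G_1(\theta,w_0)$. At order $\varepsilon^m$, $m\ge1$,

$$
i\Omega\partial_\theta w_{m+1}+i\partial_Tw_m+T^{-2}\partial_y^2w_m=T^{-1}\big(G'(\theta,w_0)w_m+H_m\big), \tag{16}
$$

where $H_m$ is built from $w_0,\dots,w_{m-1}$ and has coefficients in $\mathcal A$.

Split $w_m=\langle w_m\rangle+\tilde w_m$ into its mean over $\theta$ and the remainder, and suppose $\tilde w_m$ is known. The mean of (16) is then an equation for $\langle w_m\rangle$ of the type in Lemma 4. Its initial value is chosen so that $w_m(1,0,y)$ is the coefficient of $\varepsilon^m$ in $e^{-i\sigma^2(\Phi(y/\sigma)-2)}f(y)(1,1)$, which is a Schwartz function. The oscillating part of (16) determines $\tilde w_{m+1}$ by integration in $\theta$. This completes the induction.

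The errors due to $\chi$ lie in $|y|\ge\sigma/2$ and are $O_*(\sigma^{-j})$ for all $j$. Lemma 1 and (5) give the stated bounds. ∎

### 3.3. Late stage of the expansion

The coefficients $w_m$ may grow with $T$, so Lemma 5 cannot be used for all times. At late times we expand around the exact solutions of (10) instead. No sign condition on $\lambda$ or $\mu$ is needed here.

Call a pair $P=(P^+,P^-)$ *admissible* if it has the following properties.

1. It is a polynomial without constant term in $W^\pm$, their conjugates and finitely many of their $y$-derivatives, and a trigonometric polynomial in $\theta$.
2. Its coefficients are functions of $y$ that are bounded with all derivatives on $|y|\le c\sigma$, uniformly in $\sigma$.
3. For constant $\beta^\pm$, the substitution $W^\pm\to e^{i\beta^\pm}W^\pm$, $\theta\to\theta-\beta^++\beta^-$ multiplies $P^\pm$ by $e^{i\beta^\pm}$.

The nonlinearity $G$ is admissible. Admissibility is preserved by substitution into $G$, by the operators $\mathcal D_j$, by differentiation along (10), and by averaging or integrating in $\theta$.

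**Lemma 6.** *For every $M$ there are admissible $P_1,\dots,P_M$ with the following property. If $W=O_*(1)$ solves (10) and is supported in $|y|\le c\sigma$, then*

$$
\mathcal PW=W+\sum_{m=1}^MT^{-m}P_m(\theta,W)
$$

*is supported in the same interval and has residual $\mathcal R\lesssim T^{-M-1}(\sigma T)^\delta$.*

*Proof.* Replace $\mathcal K$ in (6) by the finite sum in (7). The residual of any expression of the above form is then a finite sum of powers of $1/T$ with admissible coefficients. For $w=W$ its leading term is $-T^{-1}G_1$, which has zero mean. Suppose the leading term is $T^{-m-1}R$. We remove it in two steps.

First, if $m\ge1$, add $T^{-m}P(W)$ with $P$ independent of $\theta$. The mean of the leading term vanishes if

$$
-mP+\frac d{ds}P(E_sW)\Big|_{s=0}+iG_0'(W)P=i\langle R\rangle .
$$

Since $\partial_sE_s'=-iG_0'(E_sW)E_s'$, a solution is

$$
P(W)=-\int_0^\infty e^{-ms}\,[E_s'(W)]^{-1}\big(i\langle R\rangle(E_sW)\big)\,ds .
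$$

By property 3, $\langle R\rangle^\pm(E_sW)$ equals $e^{-is\Theta^\pm}$ times a polynomial in $s$, $W$, $W^*$ and their derivatives. The map $[E_s'(W)]^{-1}$ removes these phases and adds a term linear in $s$. So the integrand is $e^{-ms}$ times a polynomial, and $P$ is admissible.

Second, the remaining leading coefficient $\tilde R$ has zero mean. Add $T^{-m-1}\tilde P$, where $i\Omega\sigma^2\partial_\theta\tilde P=-\tilde R$. All other terms created in the two steps have order $T^{-m-2}$ or higher.

Carry this out for $m=0,\dots,M-1$, and then apply (7) and (5). The support is preserved because the $P_m$ are local and have no constant term. ∎

## 4. Internal dynamics

### 4.1. Weak interaction: a wide one-component packet

The uniform-phase state of [1] is (12) with $f=(2\pi)^{-1/4}e^{-x^2/4}$, up to a normalization factor exponentially close to one. So small a change of the data does not affect the proof below. We keep $g\sigma$ and $g_{12}\sigma$ fixed, but of any size. The interaction is then weak compared with $\Omega$, although it may dominate the dispersion of the packet.

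**Theorem 1.** *Let $\kappa>0$ and $\mu\neq0$; for the model of [1] this means $g>0$. Let $U$ be the solution with initial state (12). The function $\alpha$ in (14) has $\|\alpha\|_2=1$. There is a real Schwartz function $D$ with*

$$
\int D\,dy=-\frac{2\mu^2}\Omega\int|f|^4dx,\qquad \alpha D\not\equiv0,\qquad m_*:=\int_{D'\ne0}|\alpha|^2dy>0, \tag{17}
$$

*such that the following holds for every $K$ and all sufficiently large $\sigma$.*

*(i) For $0\le t\le\sigma^K$,*

$$
\Delta(t)=\sigma^{-2}\big(\|\alpha D\|_2\log T+O(1)\big).
$$

*In particular, $\sum\rho_n|z_n-\cos\Omega t|^2=O(\sigma^{-4}\log^2\sigma)$.*

*(ii) There is an exact solution $\hat U$ of (2) with $\|\hat U-U\|_{\ell^2}\le\sigma^{-K}$ for $0\le t\le\sigma^K$. Its total imbalance satisfies, for all $t\ge0$,*

$$
\hat Z(t)=\operatorname{Re}\big[e^{i\Omega t}F_\sigma(\sigma^{-2}\log T)\big]+O(\sigma^{-2+\delta}),\qquad
F_\sigma(s)=\int|\alpha|^2e^{isD_\sigma}dy,
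$$

*where $D_\sigma$ is real and $D_\sigma-D=O(\sigma^{-2+\delta})$ in every Schwartz seminorm.*

*(iii) For each $\eta>0$ there are $0<s_1<s_2$, independent of $\sigma$ and $K$, such that for large $\sigma$*

$$
|F_\sigma(s)|\ge1-\eta\quad(0\le s\le s_1),\qquad |F_\sigma(s)|\le1-m_*+\eta\quad(s\ge s_2).
$$

Thus the full-amplitude oscillation of $\hat Z$ lasts until $\log t$ is of order $\sigma^2$, and it never revives.

*Proof.* **Step 1: the function $D$.** The first oscillating correction in Lemma 5 is

$$
\tilde w_1^\pm=\pm\frac{\mu}{2\Omega T}e^{\mp2i\theta}|q|^2q .
$$

It gives $\langle G_1'(w_0)\tilde w_1\rangle^\pm=\mp\mu^2|q|^4q/(2\Omega T)$. Put $\zeta=\frac12(\langle w_1^+\rangle-\langle w_1^-\rangle)$ and $d=\operatorname{Re}(q^*\zeta)$. The term $\mathcal K_1w_0$ has equal components, and so does $w_1$ at $t=0$. Hence (16) yields

$$
i\zeta_T+\frac{\zeta_{yy}}{T^2}=\frac{\kappa|q|^2\zeta-2\mu d\,q}T-\frac{\mu^2|q|^4q}{2\Omega T^2},\qquad
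\zeta\big|_{T=1}=-\frac\mu{2\Omega}|q|^2q\big|_{T=1}. \tag{18}
$$

Combining (13) and (18), we find the conservation law

$$
\partial_Td=-T^{-2}\partial_y\operatorname{Im}(q^*\zeta_y-q_y^*\zeta). \tag{19}
$$

Since $q,\zeta\in\mathcal A$, there is a Schwartz function $d_\infty$ with $d=d_\infty+O_*(T^{-1})$. In the same way, $|q|^2=|\alpha|^2+O_*(T^{-1})$, and so $\|\alpha\|_2=1$.

Define $D=4\mu d_\infty$. By (19), $\int d\,dy$ is constant, which gives the first identity in (17). At a zero of $\alpha$ we have $q=O(T^{-1/5})$ and $\zeta=O(T^\delta)$, so $D$ vanishes there. The function $D$ is nonzero and tends to zero at infinity, so $DD'\ne0$ at some point. At that point $\alpha\neq0$. This proves the rest of (17).

Next, (18) and Lemma 3 give

$$
\partial_T\big(e^{i\kappa|\alpha|^2\log T}\zeta\big)=\frac{iD\alpha}{2T}+O_*(T^{-6/5}).
$$

Integrating, we obtain for $T\le\sigma^K$, in the norm $\sup\langle y\rangle|\cdot|$,

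$$
w^{E,+}-w^{E,-}=\varepsilon\big(iDq_\infty\log T+O(1)\big). \tag{20}
$$

The expansion of $w^E$ also gives

$$
\begin{aligned}
\mu\big(|w^{E,+}|^2-|w^{E,-}|^2\big)&=\varepsilon D+O_*(\varepsilon T^{-1}+\varepsilon^2),\\
w^{E,+}(w^{E,-})^*&=|\alpha|^2+O_*(T^{-1}+\varepsilon).
\end{aligned}\tag{21}
$$

**Step 2: matching the two stages.** We may assume $K\ge4$. Put $T_1=\sigma^K$, and let $M$ be large. At $T=T_1$, define

$$
W_0=w^E(T_1),\qquad W_{j+1}=w^E(T_1)-(\mathcal PW_j-W_j).
$$

The map $\mathcal P-\mathrm{Id}$ is $T_1^{-1}$ times a differential polynomial with bounded coefficients. Therefore $W_{j+1}-W_j=O_*(T_1^{-j-1})$, and

$$
\mathcal PW_M=w^E(T_1)+O_*(T_1^{-M-1}),\qquad W_M=w^E(T_1)+O_*(T_1^{-1}). \tag{22}
$$

Let $W$ solve (10) for $T\ge T_1$ with $W(T_1)=W_M$. It is supported in $|y|\le\sigma$, and the formula for $E_s$ shows that $W=O_*(1)$.

**Step 3: exact solutions.** For each $M$ and all large $\sigma$, the profile $w^E$ on $[1,T_1]$ and the profile $\mathcal PW$ on $[T_1,\infty)$ are bounded by $A=2\sup|q|+1$. The exponent $L$ of Lemma 2 is therefore independent of $M$. For $M\ge L+3$, Lemmas 2 and 6 give an exact solution $\hat U$ with

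$$
\|\hat U-U[\mathcal PW]\|_{\ell^2}\le T^{1-M}\qquad(T\ge T_1). \tag{23}
$$

On $[1,T_1]$, apply (9) with $V=U[w^E]$, forward in time to $U$ and backward in time to $\hat U$. By Lemma 5, (22) and (23), both distances are at most

$$
CT_1^{L+1}\big(\sigma^{1-2M}+T_1^{-M}\big).
$$

For $M$ large in terms of $K$ and $L$, this is less than $\frac12\sigma^{-K}$. The condition in (9) then holds throughout, by continuity, and $\|\hat U-U\|_{\ell^2}\le\sigma^{-K}$ for $T\le T_1$. Part (i) now follows from (20), (5) and (4).

**Step 4: the imbalance.** For $T\le T_1$, the formula in (ii) follows from (4) and (20). Indeed, $\sum\rho_n=1+O(\sigma^{-K})$ and $F_\sigma(\varepsilon\log T)=1+O(\varepsilon\log\sigma)$ in this range.

For $T\ge T_1$, define $D_\sigma=\sigma^2\mu(|W^+|^2-|W^-|^2)$, which is independent of $T$. By (21) and (22), $D_\sigma=D+O(\sigma^{-2+\delta})$ in every seminorm. Also, $W^+(W^-)^*=|\alpha|^2+O(\sigma^{-2+\delta})$ in $L^1$ at $T=T_1$.

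Use (3), (11) and (23), and replace the Riemann sum by an integral. This gives

$$
\hat Z=\operatorname{Re}\Big[e^{i\Omega t}\int W^+(W^-)^*\big|_{T_1}\,e^{i\varepsilon D_\sigma\log(T/T_1)}dy\Big]+O(T^{-1+\delta}).
$$

Since $\varepsilon\log T_1=O(\sigma^{-2+\delta})$, part (ii) follows.

**Step 5: the lifetime.** The first bound in (iii) follows from $|F_\sigma(s)-1|\le s\sup|D_\sigma|$. For the second, choose a smooth function $0\le\varphi\le1$, compactly supported in $\{D'\neq0\}$, with $\int\varphi|\alpha|^2\ge m_*-\eta/2$. For large $\sigma$, $|D_\sigma'|$ is bounded below on its support. Integration by parts gives $|\int\varphi|\alpha|^2e^{isD_\sigma}dy|\le C/s$. The remaining part of $F_\sigma$ is at most $1-m_*+\eta/2$. ∎

For the Gaussian packet with $g_{12}=0$, the law becomes explicit as $\gamma=g\sigma\to0$. The small-data theorem of [12] gives $\sup|q|\le C$, uniformly for small $\gamma$. Energy estimates in (13) and (18) then bound the $H^5$ norm of $q$ and the $H^4$ norm of $\zeta/\mu$ by $CT^{C\gamma}$. On bounded intervals of $T$, both functions tend to solutions of the free equation. Dominated convergence in (19), and in its analogue for $|q|^2$, allows us to use these free solutions to compute the limits at $T=\infty$.

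With the unitary Fourier transform $\mathcal F$, the result is

$$
\frac{D}{\mu^2}\to-\frac1\Omega\,\mathcal Ff\Big(\frac y2\Big)\,\mathcal F(f^3)\Big(\frac y2\Big)=-\frac{e^{-y^2/3}}{\sqrt3\,\pi\Omega}\quad\text{in }C^1,
\qquad |\alpha|^2\to\frac{e^{-y^2/2}}{\sqrt{2\pi}}\quad\text{in }L^1.
$$

Hence $m_*\to1$, and the loss of amplitude is almost complete. It occurs on the scale $\log t\sim\Omega/g^2$.

### 4.2. Arbitrary interaction: limit cycle and synchronized domain

Now take $\sigma=1$, so that $T=1+t$ and $y=n/T$ is the velocity of a ray. Following [1], fix a tolerance $C_0>0$ and define the number of synchronized sites as $N_s=2n'+1$. Here $n'$ is the largest integer such that $|z_n-z_0|\le C_0$ for all $|n|\le n'$.

**Theorem 2.** *Let $g,g_{12}$ be any real numbers, and let $\alpha^\pm\in C_c^\infty(-2,2)$ be of any size. Put $W=E_{\log T}(\alpha^+,\alpha^-)$. There is a solution of (2) such that, as $t\to\infty$,*

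$$
\|U-U[W]\|_{\ell^2}+T^{1/2}\|U-U[W]\|_{\ell^\infty}=O(T^{-1+\delta}). \tag{24}
$$

*Write*

$$
I=|\alpha^+|^2-|\alpha^-|^2,\qquad R=\frac{2|\alpha^+\alpha^-|}{|\alpha^+|^2+|\alpha^-|^2},
$$

*and assume $\alpha^+(0)\alpha^-(0)\ne0$.*

*(a) Every fixed site approaches the same closed curve,*

$$
\sqrt{1-z_n^2}\cos\phi_n=\frac{I(0)}{|\alpha^+(0)|^2+|\alpha^-(0)|^2},
$$

*and $z_n-z_0=O(T^{-1+\delta})$.*

*(b) Let $\mu\ne0$ and $C_0<R(0)$. If $j\ge1$ is the order of the first nonvanishing derivative of $I$ at $0$, then*

$$
N_s\asymp t/(\log t)^{1/j}.
$$

*For even profiles with $I''(0)\ne0$, this is $t/\sqrt{\log t}$.*

*(c) If $\alpha^+=\alpha^-$, then $\Delta=O(T^{-1+\delta})$, and the synchronization is complete and permanent. If instead $\mu I'\ne0$ almost everywhere on $\{\alpha^+\alpha^-\ne0\}$, then $Z(t)\to0$.*

*Proof.* The profile $W$ is bounded and is $O_*(1)$. Apply Lemmas 6 and 2 with $M\ge L+3$ and $T_1$ large. Since $\mathcal PW-W=O_*(T^{-1})$, this gives (24).

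By (3) and (11), uniformly for $y$ near $0$,

$$
z_n=R(y)\cos\big(\Omega t+\beta(y)+\mu I(y)\log T\big)+O(T^{-1+\delta}),\qquad \beta=\arg\alpha^+(\alpha^-)^*. \tag{25}
$$

At a fixed site $y=O(1/T)$. Part (a) follows from (25) and the second identity in (3).

For (b), put $y=\xi(\log T)^{-1/j}$. Locally uniformly in $\xi$, formula (25) becomes

$$
z_n=R(0)\cos(\vartheta+b\xi^j)+o(1), \tag{26}
$$

where $\vartheta=\Omega t+\beta(0)+\mu I(0)\log T$ and $b=\mu I^{(j)}(0)/j!$.

The synchronization criterion holds for $|b\xi^j|\le C_0/(2R(0))$ at large times. As $|b\xi^j|$ increases to $2\pi$, the cosine takes both values $\pm1$. The deviation from $z_0$ then reaches at least $R(0)-o(1)>C_0$. The lattice spacing in $\xi$ tends to zero, so the edge of the domain lies between two fixed positive values of $|\xi|$. This proves (b).

If $\alpha^+=\alpha^-$, then $W^+=W^-$, and (24) gives the first claim of (c). In general,

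$$
Z=\operatorname{Re}\Big[e^{i\Omega t}\int\alpha^+(\alpha^-)^*e^{i\mu I\log T}dy\Big]+O(T^{-1+\delta}).
$$

The cutoff and integration by parts of Step 5 give the second claim. ∎

Formula (26) also shows that $N_s$ pulsates. When $\cos\vartheta=0$, the edge of the domain is at $|b\xi^j|=\arcsin(C_0/R(0))$. When $\cos\vartheta=\pm1$, it is at the larger value $\arccos(1-C_0/R(0))$. The pulsations follow the Rabi cycle, and their amplitude grows like $t/(\log t)^{1/j}$. Growing pulsations of $N_s$ were attributed in [1] to wave-like excitations. In the present solutions they arise from the synchronization criterion itself.

## 5. Summary

We have given a rigorous account of the synchronization reported in [1]. A wide one-component packet stays synchronized for longer than any power of its width, whatever the fixed value of $g\sigma>0$. The first correction to the averaged dynamics creates a small difference of dressed populations, whose integral (17) is nonzero for every initial profile. Since the density decays like $1/t$, this difference produces a logarithmic drift of the local Rabi phase. The drift is visible in the defect $\Delta$ at polynomial times, and it limits the lifetime of the full-amplitude oscillation to $\log t\sim\sigma^2$.

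At arbitrary interaction strength, we have constructed solutions with a common limit cycle and a growing, pulsating synchronized domain. The cycle is an orbit of the linear junction, selected by the profile at zero velocity. All fixed sites share it because they all approach that ray. The cloud as a whole can dephase at the same time.

These results have definite limits.

- Theorem 1 is asymptotic in $\sigma$ and gives no numerical threshold.
- Beyond polynomial times it describes the nearby solution $\hat U$. We have not proved that $U$ itself obeys the same law there, since it may carry very small, slowly decaying waves near the wave numbers $\pm\pi/2$.
- Theorem 2 prescribes the state at infinity. It does not show that the Gaussian packet of [1] at moderate interaction belongs to the family constructed.
- The formation of immiscible solitons from a staggered packet, the second effect found in [1], is not treated.
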